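\documentclass[secnumarabic,amssymb,nobibnotes,onecolumn,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FCI}{\mathcal{E}^{\mathsf{FCI}}_K}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Uniform convergence of the reduced density matrix method\\ for ultracold fermions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variational reduced density matrix method has been found numerically to describe up to twelve trapped fermions with a contact interaction in a finite basis. Here the method is proved to converge to the exact continuum ground-state energy at a rate independent of the fermion number, $N$. For a harmonic trap and any repulsive interaction, the $p$-positivity conditions in a basis of $K\ge 6N$ spin-orbitals give a relative error of at most $C(p^{-1/2}+\sqrt{N/K})$, where $C$ is an absolute constant. Any prescribed accuracy is therefore reached by a semidefinite program of size polynomial in $N$. A corresponding bound is obtained for attractive interactions and for arbitrary confining potentials. An explicit renormalisation of the interaction strength is shown to turn the computed energy into a rigorous lower bound on the continuum energy, with the same rate of convergence. Finally, in the harmonic trap the third-order conditions are shown to become exact in the limit of strong repulsion, uniformly in $N$ and $K$. The results are analytic, and the constants are not optimised.
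\end{abstract}
\maketitle

\section{Introduction}

The energy of a system of fermions with pairwise interactions is a linear functional of its two-fermion reduced density matrix (2-RDM). Since the work of Coleman \cite{Coleman} and of Garrod and Percus \cite{Garrod}, it has been understood that this functional can be minimised directly if $N$-representability conditions are imposed. The \textsf{D}, \textsf{Q} and \textsf{G} conditions, and the later \textsf{T1} and \textsf{T2} conditions \cite{Erdahl,Zhao}, make the minimisation a semidefinite program (SDP). They follow from the lowest orders of the $p$-positivity hierarchy \cite{MazziottiErdahl}, which is exact at $p=N$. The method is attractive only if $p$ can be kept much smaller than $N$. This cannot be taken for granted, because the general $N$-representability problem is QMA-complete \cite{Liu}.

Knight, Quiney and Martin \cite{Knight} applied the method to harmonically trapped spin-$1/2$ fermions in one dimension with a contact interaction of strength $g$, and later to bosons \cite{KnightBosons}. For $N\le12$ and $-5\le g\le20$, their tabulated \textsf{DQGT1T2} energies lie within about $2.4\%$ of full configuration interaction (FCI) or coupled-cluster energies in the same basis. They proposed the method as a route to systems too large for established techniques.

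Two questions were left open. The first is whether conditions of a fixed order remain accurate as $N$ and $g$ grow. The second is how the computed number is related to the physical energy. Relaxing $N$-representability lowers the energy while truncating the basis raises it, so the result is in general neither an upper nor a lower bound. For example, the two-fermion RDM energy at $g=20$ in Ref.~\cite{Knight} is about $2.008$, although the exact energy never exceeds $2$.

Answers to the first question are known in other settings. On a lattice with bounded local couplings, Anderson's decomposition into clusters \cite{Anderson} gives an error per site that is independent of the system size, and SDP relaxations inherit such estimates \cite{Eisert}; see also Ref.~\cite{Lin}. Klep, Leijenhorst and Magron \cite{Klep} proved convergence rates for general Pauli Hamiltonians, which become small when the order is proportional to the number of qubits. Constant-factor guarantees exist for a class of fermionic Hamiltonians at the lowest order \cite{Fawzi}. Gao and Wang \cite{GaoWang} obtained certified lower bounds for quantum Hall fluids in the thermodynamic limit and assessed their tightness numerically. These results do not cover a gas with contact interactions, in which every region of space carries infinitely many orbitals and the coupling can be arbitrarily large.

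Concerning the second question, the error of an oscillator basis of rank $K$ is known from two-body analysis and from computation to decay as $K^{-1/2}$ \cite{Grining}. Renormalised couplings, effective interactions and transcorrelation accelerate this convergence \cite{Ernst,Brauneis,Jeszenszki}, but they give up the variational bound.

In this work, we answer both questions. We bound the total error of the RDM method for every fermion number, every real interaction strength and every confining potential (Theorem~\ref{thm:main}). The order $p$ needed for a given accuracy depends on none of these. To our knowledge, this is the first such estimate for a continuum Fermi gas. We also show that changing a single parameter makes the output a lower bound on the continuum energy. Lastly, we prove that third order already suffices at strong repulsion in a harmonic trap (Theorem~\ref{thm:strong}).

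Sections~\ref{sec:theory}--\ref{sec:sdp} define the model, the positivity conditions and the SDP. Section~\ref{sec:app} contains three estimates for the contact interaction. The theorems are stated and proved in Sec.~\ref{sec:results}, where observables and computational cost are also discussed. Section~\ref{sec:end} sets out the limitations of the results, and the appendices supply the remaining proofs.

\section{Reduced Density Matrix Theory}\label{sec:theory}

In units with $\hbar=m=1$, consider $N$ spin-$1/2$ fermions with the Hamiltonian
\begin{equation}
\hat H_g=\hat H_0+g\hat W,\qquad \hat H_0=\sum_i h(i),\qquad \hat W=\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x).
\end{equation}
We assume only that $V$ is continuous, non-negative and tends to infinity as $|x|\to\infty$. The eigenvalues of $h$ are $0<\varepsilon_1<\varepsilon_2<\cdots$, with real eigenfunctions $\varphi_m$. In second quantisation, $\hat W=\int\dd x\,\hat B^\dagger(x)\hat B(x)$ with $\hat B=\hat\psi_\dn\hat\psi_\up$, and $\hat N$ denotes the number operator.

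Let $\E(N,g)$ be the exact ground-state energy. The natural momentum scale of the problem is
\begin{equation}
k\coloneqq\sqrt{2\varepsilon_N}+g_-,\qquad g_-\coloneqq\max\{-g,0\}.
\end{equation}
A fully polarised Slater determinant has no interaction energy, so
\begin{equation}\label{eq:polarised}
\E(N,g)\le\E_\infty(N)\coloneqq\sum_{m\le N}\varepsilon_m\le\tfrac12Nk^2 .
\end{equation}
Throughout, $C$ denotes an absolute constant whose value may change from line to line. It never depends on $N$, $g$, $V$, the basis or the order of the conditions.

In an orthonormal basis of spin-orbitals, the $q$-RDM of a state $\ket\Psi$ is
\begin{equation}\label{eq:rdm}
{}^{(q)}D^{i_1\dots i_q}_{j_1\dots j_q}=\braket{\Psi|\hat a^\dagger_{i_1}\cdots\hat a^\dagger_{i_q}\hat a_{j_q}\cdots\hat a_{j_1}|\Psi}.
\end{equation}
With ${}^{(0)}D=1$, the RDMs of an $N$-fermion state obey the contraction relations
\begin{equation}\label{eq:contraction}
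\sum_l{}^{(q)}D^{i_1\dots i_{q-1}l}_{j_1\dots j_{q-1}l}=(N-q+1)\,{}^{(q-1)}D^{i_1\dots i_{q-1}}_{j_1\dots j_{q-1}}.
\end{equation}

We shall use two bounds on the orbitals, valid for all $x$ and all $\kappa>0$:
\begin{align}
\sum_{\varepsilon_m\le\kappa^2/2}\varphi_m(x)^2&\le\kappa,\label{eq:density}\\
\sum_m\min\Big\{1,\frac{\kappa^2}{2\varepsilon_m}\Big\}^2\varphi_m'(x)^2&\le4\kappa^3.\label{eq:derivative}
\end{align}
They are proved in Appendix~\ref{app:orbitals}. Equation~\eqref{eq:density} also holds for the eigenfunctions of $h$ on an interval with Dirichlet boundary conditions.

\section{$N$-Representability}\label{sec:nrep}

\subsection{The Positivity Conditions}

Take a finite-dimensional space $\mathcal S$ of spatial orbitals of finite one-body energy, each with both spins. Let ${}^{(1)}D,\dots,{}^{(p)}D$ be Hermitian, antisymmetric trial tensors on this space, extended by zero to all orthogonal orbitals. They define a linear functional $\omega$ on polynomials of degree at most $2p$ in the creation and annihilation operators. To evaluate it, we normal-order the polynomial, replace each monomial of the form in Eq.~\eqref{eq:rdm} by the corresponding tensor element, and discard the monomials that change the fermion number.

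We call $\omega$ \emph{$p$-positive} if
\begin{equation}\label{eq:positive}
\omega(\hat X^\dagger\hat X)\ge0
\end{equation}
for every polynomial $\hat X$ of degree at most $p$ in the operators of $\mathcal S$. We call it an \emph{$N$-fermion functional} if Eq.~\eqref{eq:contraction} holds for $q\le p$. The case $p=2$ gives the \textsf{D}, \textsf{Q} and \textsf{G} conditions. The case $p=3$ requires each of the matrices ${}^{(3)}D$, ${}^{(3)}E$, ${}^{(3)}F$ and ${}^{(3)}Q$ of Ref.~\cite{Knight} to be positive semidefinite, whereas \textsf{T1} and \textsf{T2} constrain only the sums ${}^{(3)}D+{}^{(3)}Q$ and ${}^{(3)}E+{}^{(3)}F$.

\subsection{Restriction to a Subsystem}

Let $A$ be an operator on spatial orbitals with $\|A\|\le1$. We write $\omega_A$ for the functional whose $q$-RDM, viewed as a $q$-fermion operator, is $A^{\otimes q}\,{}^{(q)}D\,(A^\dagger)^{\otimes q}$. It need not have a definite fermion number. For true states this is the usual localisation in Fock space \cite{Lewin}.

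\begin{lemma}\label{lem:restrict}
Let $\omega$ be $p$-positive. Then Eq.~\eqref{eq:positive} also holds when $\hat X$ involves orbitals outside $\mathcal S$, and $\omega_A$ is $p$-positive. If $A$ has finite rank and its range contains at most $p/2$ spin-orbitals, then $\omega_A$ is given by a density matrix on their Fock space which commutes with $\hat N$.
\end{lemma}

\begin{proof}
Normal-order $\hat X$ in the operators $\hat b$ of the additional, empty orbitals. This gives $\hat X=\sum_L\hat b_L^\dagger\hat X_L$ plus terms ending in an annihilator $\hat b$. Here $\hat b^\dagger_L$ fills a set $L$ of additional orbitals, and $\hat X_L$ has degree at most $p$ in the original operators. Hence $\omega(\hat X^\dagger\hat X)=\sum_L\omega(\hat X_L^\dagger\hat X_L)\ge0$.

Positivity is also preserved by unitary changes of basis and by deleting orbitals. The functional $\omega_A$ is obtained from the isometry $f\mapsto Af\oplus(1-A^\dagger A)^{1/2}f$ by deleting the second summand, so it is $p$-positive.

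Every operator on the Fock space of $r$ spin-orbitals is a polynomial of degree at most $2r$. If $2r\le p$, then $\omega_A$ is a normalised positive functional on the whole matrix algebra, and is therefore given by a density matrix. This matrix commutes with $\hat N$ because number-changing monomials have zero expectation.
\end{proof}

We shall repeatedly use the following form of the Pauli principle. If $\hat b$ is any annihilation operator with $\{\hat b,\hat b^\dagger\}=\lambda$, and $\hat X$ has degree at most $p-1$, then
\begin{equation}\label{eq:pauli}
\omega(\hat X^\dagger\hat b^\dagger\hat b\hat X)=\lambda\,\omega(\hat X^\dagger\hat X)-\omega(\hat X^\dagger\hat b\,\hat b^\dagger\hat X)\le\lambda\,\omega(\hat X^\dagger\hat X).
\end{equation}

\section{Implementation as a Semidefinite Program}\label{sec:sdp}

We use the $K$ spin-orbitals built from $\varphi_1,\dots,\varphi_{K/2}$, with $K\ge2N$. For the harmonic trap this is the basis of Ref.~\cite{Knight}. Its momentum cut-off is $\kappa_K\coloneqq\sqrt{2\varepsilon_{K/2+1}}$. The RDM energy is
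\begin{equation}\label{eq:sdp}
\E_{p,K}(N,g)\coloneqq\min\big\{\omega(\hat H_g):\ \omega\text{ is a $p$-positive $N$-fermion functional in this basis}\big\}.
\end{equation}
This is an SDP with a matrix of dimension at most $(2K+1)^p$. The FCI energy in the same basis satisfies $\E_{p,K}\le\FCI\le\E_\infty$, and it decreases to $\E$ as $K\to\infty$.

For even $N$ one may add the constraints that fix $N_\up=N_\dn$. None of our results is affected, since every spin multiplet has a member with $S_z=0$. We do not impose the singlet constraint used in Ref.~\cite{Knight}. Our lower estimates on $\E_{p,K}$ hold with any additional constraint, but the upper estimates require an FCI ground state to remain feasible, and in a finite basis that state need not be a singlet \cite{Grining}.

\section{Application to Contact Interactions}\label{sec:app}

\subsection{Removing the High-Energy Orbitals}

Our main tool shows that $2$-positivity is enough to eliminate all orbitals above a cut-off. The price is a shift of $1/g$ that depends on neither $N$ nor $g$. Shifts of this form are familiar as approximate renormalisations \cite{Ernst,Grining}; here the shift yields an inequality.

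\begin{lemma}\label{lem:cutoff}
Let $h$ act on the line, or on an interval with Dirichlet conditions, and let $\omega$ be $2$-positive with orbitals in the form domain of $h$. Let $P$ project onto the eigenvalues of $h$ below $\kappa^2/2$, and set
\[
\alpha=\frac{24}{\kappa},\qquad g'=\frac{g}{1+\alpha g},\qquad t=\omega(\hat H_0)-\omega_P(\hat H_0).
\]
If $1+\alpha g>0$, then
\begin{equation}\label{eq:cutoff}
\omega(\hat H_g)\ge\omega_P(\hat H_{g'})+\frac t2\ge\omega_P(\hat H_{g'})+\frac{\kappa^2}{4}\big[\omega(\hat N)-\omega_P(\hat N)\big].
\end{equation}
Moreover, for all $\kappa>0$ and all real $g$,
\begin{equation}\label{eq:stability}
\omega(\hat W)\le\kappa\,\omega(\hat N)+\frac{24}{\kappa}\,\omega(\hat H_0),\qquad
\omega(\hat H_g)\ge\tfrac12\omega(\hat H_0)-48g_-^2\,\omega(\hat N).
\end{equation}
\end{lemma}

\begin{proof}
By positivity, $\|\hat X\|^2=\int\dd x\,\omega(\hat X(x)^\dagger\hat X(x))$ defines a seminorm arising from a positive semidefinite inner product. Put $\kappa_j=2^j\kappa$ and
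\[
\hat\psi^j_\sigma(x)=\sum_{\varepsilon_m<\kappa_j^2/2}\varphi_m(x)\hat a_{m\sigma},\qquad
\hat\eta^j_\sigma=\hat\psi^j_\sigma-\hat\psi^{j-1}_\sigma,\qquad
\hat B^j=\hat\psi^j_\dn\hat\psi^j_\up .
\]
For $j\ge1$, let $t_{j\sigma}$ be the one-body energy in the shell of orbitals appearing in $\hat\eta^j_\sigma$. Then $t=\sum_{j,\sigma}t_{j\sigma}$, and the occupation of the shell is $\|\hat\eta^j_\sigma\|^2\le2t_{j\sigma}/\kappa_{j-1}^2$. We have
\[
\hat B^j-\hat B^{j-1}=\hat\psi^j_\dn\hat\eta^j_\up-\hat\psi^{j-1}_\up\hat\eta^j_\dn .
\]
By Eqs.~\eqref{eq:pauli} and \eqref{eq:density}, the squared seminorms of the two terms are at most $4t_{j\up}/\kappa_{j-1}$ and $2t_{j\dn}/\kappa_{j-1}$. The eigenfunction expansions of the finitely many orbitals of $\omega$ converge in $H^1$, so $\|\hat B-\hat B^j\|\to0$. The triangle and Cauchy--Schwarz inequalities now give
\begin{equation}\label{eq:tail}
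\|\hat B-\hat B^0\|^2\le t\sum_{j\ge1}\frac{6}{\kappa_{j-1}}=\frac{12t}{\kappa}=\frac{\alpha t}{2}.
\end{equation}
Completing the square,
\[
g\|\hat B\|^2+\frac1\alpha\|\hat B-\hat B^0\|^2
=g'\|\hat B^0\|^2+\frac{1+\alpha g}{\alpha}\,\big\|\hat B-\hat B^0+\alpha g'\hat B^0\big\|^2\ge g'\|\hat B^0\|^2 .
\]
Since $\|\hat B\|^2=\omega(\hat W)$ and $\|\hat B^0\|^2=\omega_P(\hat W)$, this proves the first inequality in Eq.~\eqref{eq:cutoff}. The second holds because each removed orbital has energy at least $\kappa^2/2$.

Applying Eq.~\eqref{eq:pauli} to each factor of $\hat B^0$ in turn and averaging gives $\|\hat B^0\|^2\le\kappa\,\omega(\hat N)/2$. Together with Eq.~\eqref{eq:tail}, this proves the first bound in Eq.~\eqref{eq:stability}. The second is immediate for $g\ge0$, and follows from the choice $\kappa=48g_-$ otherwise.
\end{proof}

In particular, if $\omega(\hat N)=N$ and $\omega(\hat H_g)\le Nk^2/2$, then
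\begin{equation}\label{eq:apriori}
\omega(\hat H_0)\le CNk^2,\qquad\omega(\hat W)\le CNk .
\end{equation}

\subsection{Dependence of the Exact Energy on $g$ and $N$}

Lemma~\ref{lem:cutoff} changes the coupling and removes some fermions. The next two lemmas bound the cost of undoing these changes, however strong the repulsion.

\begin{lemma}\label{lem:coupling}
For $g>0$,
\begin{equation}\label{eq:tonks}
\E(N,g)\ge\E_\infty(N)-8Nk^3/g .
\end{equation}
For any real $g$ and any $\alpha>0$ with $\alpha g_-\le1/2$, the coupling $g'=g/(1+\alpha g)$ satisfies
\begin{equation}\label{eq:lipschitz}
\E(N,g)\le\E(N,g')+C\alpha Nk^3 .
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:tonks} is proved in Appendix~\ref{app:tonks}. The function $s\mapsto\E(N,s)$ is concave, being an infimum of affine functions. Its slope at $s>0$ is thus at most
\[
\frac2s\big[\E(N,s)-\E(N,s/2)\big]\le\frac{32Nk^3}{s^2},
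\]
by Eqs.~\eqref{eq:polarised} and \eqref{eq:tonks}. For $g>0$ we integrate from $g'$ to $g$ and use $1/g'-1/g=\alpha$.

For $g\le0$ we have $g'_-\le2k$ and $0\le g-g'\le2\alpha k^2$. An FCI ground state at coupling $g'$ has $\braket{\hat W}\le CNk$ by Eq.~\eqref{eq:apriori}. We use it as a trial state at coupling $g$ and let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:add}
For $0\le j<N$ and every real $g$, $\ \E(j+1,g)\le\E(j,g)+432\,\varepsilon_N$.
\end{lemma}

The proof is given in Appendix~\ref{app:add}.

\section{Results}\label{sec:results}

\subsection{Ground-State Energies}

\begin{theorem}\label{thm:main}
Let $p\ge2$, $N\ge1$ and $g\in\mathbb R$.

(a) Every $p$-positive $N$-fermion functional, in any orbital space $\mathcal S$, satisfies
\[
\omega(\hat H_g)\ge\E(N,g)-CNk^2p^{-1/2}.
\]

(b) Suppose that $\kappa_K^2\ge6\varepsilon_N$ and $\kappa_K\ge48g_-$, and put $\delta=Nk^2\,(p^{-1/2}+k/\kappa_K)$. Then
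\[
|\E_{p,K}(N,g)-\E(N,g)|\le C\delta .
\]

(c) Under the assumptions of (b), let $g_K=g/(1+24g/\kappa_K)$. Then
\[
\E(N,g)-C\delta\le\E_{p,K}(N,g_K)\le\FCI(N,g_K)\le\E(N,g).
\]
\end{theorem}

For $V=x^2/2$ and $g\ge0$ we have $k^2=2N-1$, $\kappa_K^2=K+1$ and $\E\ge N^2/4$. Part (b) then reads
\begin{equation}\label{eq:harmonic}
\left|\frac{\E_{p,K}(N,g)}{\E(N,g)}-1\right|\le C\left(\frac1{\sqrt p}+\sqrt{\frac NK}\right)
\qquad\text{for all }N,\ g\ge0\text{ and }K\ge6N .
\end{equation}
The last inequality in (c) does not involve $p$. It shows that any set of necessary conditions, including \textsf{DQGT1T2}, gives a lower bound on the continuum energy once $g$ is replaced by $g_K$.

\begin{proof}[Proof of (a)]
If $N\le p$, then ${}^{(N)}D/N!$ is an $N$-fermion density matrix that contracts to the given 2-RDM, so $\omega(\hat H_g)\ge\E$. We may therefore assume that $N>p$ and $\omega(\hat H_g)\le\E$, so that Eq.~\eqref{eq:apriori} applies.

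Let $n$ be the largest even integer with $4n^2\le p$. If $n<48$, then $p$ is bounded and the claim follows from Eqs.~\eqref{eq:polarised} and \eqref{eq:stability}. Otherwise $n\ge\sqrt p/3$, and we set
\[
\ell=n/k,\qquad\kappa=nk,\qquad\nu=216k^2\ge432\,\varepsilon_N .
\]
Following the cluster idea of Ref.~\cite{Anderson}, we divide the line into boxes of length $\ell$. We then extract a true state from $\omega$ in each box and assemble these into a trial wavefunction.

\emph{Step 1: division into boxes.} Let $\tau(x)$, $\rho(x)$ and $\rho_{\up\dn}(x)=\omega(\hat B^\dagger\hat B)$ be the kinetic-energy, number and contact densities of $\omega$. They are non-negative, and by Eq.~\eqref{eq:apriori} the function
\[
e=\tau+(k^2+\nu)\rho+k\rho_{\up\dn}
\]
has integral at most $CNk^2$. For the $n/2$ offsets $s=0,2/k,\dots,(n-2)/k$, the sets $Z_s=\{x:\operatorname{dist}(x,s+\ell\mathbb Z)<1/k\}$ are disjoint. We can therefore fix an offset with $\int_{Z_s}e\le CNk^2/n$.

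The points $s+\ell\mathbb Z$ divide the line into boxes $I$. Let $\chi_I(x)=\min\{1,k\operatorname{dist}(x,\mathbb R\setminus I)\}$, which equals $1$ on $I\setminus Z_s$. On $I\cap Z_s$, any orbital $f$ satisfies $\frac12|(\chi_If)'|^2\le|f'|^2+k^2|f|^2$. In $\omega_{\chi_I}$, the densities $\rho$ and $\rho_{\up\dn}$ are multiplied by $\chi_I^2$ and $\chi_I^4$, respectively. Since $V\ge0$ and $g_-\le k$,
\begin{equation}\label{eq:boxes}
\sum_I\omega_{\chi_I}(\hat H_g-\nu\hat N)\le\omega(\hat H_g)-\nu N+\int_{Z_s}e\le\omega(\hat H_g)-\nu N+\frac{CNk^2}{n}.
\end{equation}

\emph{Step 2: a true state in each box.} Let $P_I$ project onto the Dirichlet eigenfunctions of $h$ in $I$ with energy below $\kappa^2/2$, and put $A_I=P_I\chi_I$. With $\alpha$ and $g'$ as in Lemma~\ref{lem:cutoff}, we have $\alpha g_-\le1/2$ and $\kappa^2/4\ge\nu$. Lemmas~\ref{lem:restrict} and \ref{lem:cutoff} give
\begin{equation}\label{eq:boxcut}
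\omega_{\chi_I}(\hat H_g-\nu\hat N)\ge\omega_{A_I}(\hat H_{g'}-\nu\hat N).
\end{equation}
Because $V\to\infty$, only finitely many $P_I$ are non-zero, and the right-hand side vanishes for the other boxes. The $m$th Dirichlet eigenvalue is at least $\pi^2m^2/(2\ell^2)$, so each box retains at most $2\ell\kappa/\pi=2n^2/\pi\le p/2$ spin-orbitals. By Lemma~\ref{lem:restrict}, $\omega_{A_I}$ is a true state.

Let $w_I(j)$ be the probability that this state contains $j$ fermions. Let $f_I(j)$ be the minimum of $\hat H_{g'}-\nu\hat N$ over $j$-fermion states in the retained orbitals. Then
\begin{equation}\label{eq:lp}
\sum_{I,j}w_I(j)f_I(j)\le\sum_I\omega_{A_I}(\hat H_{g'}-\nu\hat N),\qquad\sum_{I,j}j\,w_I(j)\le N .
\end{equation}
We have $f_I(0)=0$. Also, Eq.~\eqref{eq:stability} and $g'_-\le2k$ give
\begin{equation}\label{eq:onebox}
f_I(j)\ge2\sum_{m\ge1}\min\Big\{0,\frac{\pi^2m^2}{4\ell^2}-408k^2\Big\}\ge-Cnk^2 .
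\end{equation}

\emph{Step 3: definite fermion numbers.} Minimise $\sum_{I,j}w_I(j)f_I(j)$ over all families of probability vectors that obey the second inequality in Eq.~\eqref{eq:lp}. The feasible set is a product of simplices cut by one half-space, so each of its vertices lies on an edge or at a vertex of the product. Hence there is a minimiser in which all boxes but at most one have a definite fermion number. We empty the exceptional box, which costs at most $Cnk^2$ by Eq.~\eqref{eq:onebox}. Equations~\eqref{eq:boxes}--\eqref{eq:lp} and $N>n^2$ then give integers $j_I$ with $M=\sum_Ij_I\le N$ and
\[
\nu N+\sum_If_I(j_I)\le\omega(\hat H_g)+CNk^2/n .
\]

\emph{Step 4: the trial wavefunction.} The minimising states of different boxes have disjoint supports and vanish at the box edges. Their antisymmetrised product is therefore an $M$-fermion state of energy $\nu M+\sum_If_I(j_I)$ at coupling $g'$. By Lemma~\ref{lem:add},
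\[
\E(N,g')\le\E(M,g')+\nu(N-M)\le\nu N+\sum_If_I(j_I)\le\omega(\hat H_g)+CNk^2/n .
\]
Finally, Eq.~\eqref{eq:lipschitz} with $\alpha=24/(nk)$ gives $\E(N,g)\le\E(N,g')+CNk^2/n$.
\end{proof}

\begin{proof}[Proof of (c)]
Now put $\kappa=\kappa_K$, $\alpha=24/\kappa$ and $e_j=\FCI(j,g_K)$. The assumption $\alpha g_-\le1/2$ implies $|g_K|\le1/\alpha$. We first show that
\begin{equation}\label{eq:fciadd}
e_{j+1}-e_j\le\kappa^2/4\qquad(0\le j<N).
\end{equation}
Work in the finite basis, and let $\ket\Psi$ be a $j$-fermion ground state. The trial vectors $\hat a^\dagger_{m\sigma}\ket\Psi$ with $m\le N$ have total squared norm $z\ge2N-j>j$. The variational principle gives
\[
(e_{j+1}-e_j)\,z\le\sum_{m\le N,\sigma}\braket{\hat a_{m\sigma}[\hat H_{g_K},\hat a^\dagger_{m\sigma}]}
\le\varepsilon_Nz+|g_K|\sum_\sigma\int\dd x\,\big|\braket{\hat\psi^\dagger_{\bar\sigma}\,\hat\zeta_\sigma\hat\psi^\dagger_\sigma\,\hat\psi_{\bar\sigma}}\big| .
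\]
Here $\hat\zeta_\sigma(x)=\sum_{m\le N}\varphi_m(x)\hat a_{m\sigma}$, and $\bar\sigma$ is the spin opposite to $\sigma$. By Eq.~\eqref{eq:density}, both $\hat\zeta_\sigma$ and the truncated field $\hat\psi_\sigma$ have operator norm at most $\sqrt\kappa$. The last sum is thus at most $\kappa j$. Hence $e_{j+1}-e_j\le\kappa^2/6+\kappa^2/24$, which proves Eq.~\eqref{eq:fciadd}.

Next, apply Lemma~\ref{lem:cutoff} to an $N$-fermion state in any larger basis. Its restriction to the first $K$ spin-orbitals is a true state, containing $j\le N$ fermions with some probability $w(j)$. Therefore
\[
\braket{\hat H_g}\ge\sum_jw(j)\big[e_j+\tfrac14\kappa^2(N-j)\big]\ge e_N .
\]
Taking the infimum gives $\FCI(N,g_K)\le\E(N,g)$. The middle inequality of (c) holds because the SDP is a relaxation of FCI. The first follows from Eq.~\eqref{eq:lipschitz} and part (a) at coupling $g_K$, for which the scale $k$ is at most doubled.
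\end{proof}

\begin{proof}[Proof of (b)]
By part (a), it remains to bound $\FCI(N,g)$ from above. If $\alpha g<1$, put $\tilde g=g/(1-\alpha g)$, so that $\tilde g_K=g$ and $\tilde g_-\le g_-$. Part (c) and Eq.~\eqref{eq:lipschitz} give
\[
\FCI(N,g)\le\E(N,\tilde g)\le\E(N,g)+C\alpha Nk^3 .
\]
If $\alpha g\ge1$, then $\FCI(N,g)\le\E_\infty(N)\le\E(N,g)+8\alpha Nk^3$ by Eq.~\eqref{eq:tonks}.
\end{proof}

\subsection{The Strongly Repulsive Limit}

In the harmonic trap, the exact energy tends to $N^2/2$ as $g\to\infty$ \cite{Girardeau}. Verstichel \textit{et al.} \cite{VerstichelHubbard} found numerically that three-index conditions are needed to capture the analogous limit of the Hubbard chain. We now prove that, in the continuum, third order is sufficient for every $N$.

\begin{theorem}\label{thm:strong}
Let $V=x^2/2$. There is an absolute constant $\beta>0$ such that, for all $N$, $K\ge2N$ and $g>0$,
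\[
0\le\frac{N^2}{2}-\E_{3,K}(N,g)\le CN^2\Big(\frac{\sqrt N}{g}\Big)^{\beta}.
\]
Consequently, $|\E_{3,K}(N,g)/\E(N,g)-1|\le C(\sqrt N/g)^\beta$.
\end{theorem}

The proof regularises the factorisation of the Calogero--Sutherland Hamiltonian \cite{Calogero,Sutherland}, whose factors are cubic in the fields. That a sum-of-squares form makes an RDM relaxation exact is well known; see, for example, Ref.~\cite{GaoFlat}. The work here lies in controlling the three-body remainder left by the regularisation.

\begin{proof}
The left inequality is $\E_{3,K}\le\E_\infty=N^2/2$. The right inequality is trivial for $g<\sqrt N$, so assume $g\ge\sqrt N$. Let $\omega$ be a minimiser, and put $\Delta=N^2/2-\omega(\hat H_g)$. Note that $\omega(\hat H_0)\le N^2/2$.

We use the shells of Lemma~\ref{lem:cutoff} with $\kappa_j=2^j\sqrt N$ and $\hat\psi^{-1}=0$. Let $N_j$ be the occupation of shell $j$. Let $t_j$ be its one-body energy for $j\ge1$, and define $t_0=N^2$. Then
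\begin{equation}\label{eq:shells}
\kappa_j^2N_j\le8t_j,\qquad\sum_{j\ge0}t_j\le2N^2 .
\end{equation}
Fix $J$ with $0\le J\le J_*\coloneqq\lfloor\log_2(g/\sqrt N)\rfloor$, and let $\omega_J$ be the restriction of $\omega$ to the orbitals below $\kappa_J^2/2$. By Lemma~\ref{lem:cutoff},
\begin{equation}\label{eq:strongcut}
\omega(\hat H_g)\ge\omega_J(\hat H_{g'})+\tfrac12\sum_{j>J}t_j,\qquad a\coloneqq\frac2{g'}=\frac2g+\frac{48}{\kappa_J}\le\frac{50}{\kappa_J}.
\end{equation}

\emph{Step 1: a sum of squares.} Put $v(x)=\operatorname{sgn}(x)/(|x|+a)$ and
\[
\hat Y_\sigma(x)=(\partial_x+x)\hat\psi^J_\sigma(x)-\sum_{\sigma'}\int\dd y\,v(x-y)\,\hat\psi^\dagger_{\sigma'}(y)\hat\psi^J_{\sigma'}(y)\hat\psi^J_\sigma(x).
\]
For each $x$ this is a cubic polynomial in finitely many orbitals, so $\omega_J(\hat Y_\sigma^\dagger\hat Y_\sigma)\ge0$ by Lemma~\ref{lem:restrict}. After normal ordering, $\frac12\sum_\sigma\int\dd x\,\omega_J(\hat Y^\dagger_\sigma\hat Y_\sigma)$ is the value in $\omega_J$ of the operator
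\[
\frac12\sum_iY_i^\dagger Y_i=\sum_i\big[h(i)-\tfrac12\big]+\sum_{i<j}\big[v'_{ij}+v_{ij}^2-(x_i-x_j)v_{ij}\big]+\sum_i\sum_{\substack{j<l\\ j,l\ne i}}v_{ij}v_{il},
\]
where $v_{ij}=v(x_i-x_j)$ and $Y_i=\partial_i+x_i-\sum_{j\ne i}v_{ij}$. We have $v'+v^2=g'\delta(x)$ and $xv=1-a/(|x|+a)$. For three ordered points with successive gaps $r$ and $s$, the three products in the last sum add up to
\[
u(r,s)=\frac{(r+a)+(s+a)-(r+s+a)}{(r+a)(s+a)(r+s+a)}=\frac{a}{(r+a)(s+a)(r+s+a)}.
\]
Let $\hat U_2=\sum_{i<j}a/(|x_i-x_j|+a)$, and let $\hat U_3$ be the sum of $u$ over all triples. We have shown that
\begin{equation}\label{eq:calogero}
\omega_J(\hat H_{g'})\ge\tfrac12\omega_J(\hat N^2)-\omega_J(\hat U_2)-\omega_J(\hat U_3).
\end{equation}
Positivity gives $\omega_J(\hat N^2)\ge\omega_J(\hat N)^2$, and $N-\omega_J(\hat N)\le2\omega(\hat H_0)/\kappa_J^2\le4^{-J}N$. Hence the first term on the right is at least $N^2/2-4^{-J}N^2$.

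\emph{Step 2: the two-body remainder.} Let $\rho_2$ and $\rho_3$ be the spin-summed pair and triple densities of $\omega_J$. The telescoping argument of Lemma~\ref{lem:cutoff} applies equally when the two fields are separated by a fixed distance $s$. It gives
\[
\int\dd x\,\rho_2(x,x+s)\le C\Big(\sum_{j\le J}\sqrt{\kappa_jN_j}\Big)^2\le CN^{3/2}.
\]
Also, $\iint\rho_2\le N^2$. Separating distances below and above $d=2^{-J/2}/\sqrt N$, we obtain
\begin{equation}\label{eq:u2}
\omega_J(\hat U_2)\le CN^{3/2}d+N^2a/d\le C\,2^{-J/2}N^2 .
\end{equation}

\emph{Step 3: the three-body remainder.} Among any three fermions, two have the same spin. Since $\hat\psi^j_\sigma(x)^2=0$, any product of three fields $\hat\psi^j$ can be written, up to a sign, as
\[
\hat\Theta^j=\hat\psi^j_{\sigma'}(z)\,\hat\psi^j_\sigma(x)\,\big[\hat\psi^j_\sigma(y)-\hat\psi^j_\sigma(x)\big].
\]
Let the three points have diameter $R$, and let the seminorm integrate over their common translation. The difference $\hat\Theta^j-\hat\Theta^{j-1}$ is a sum of three products. In each, one factor belongs to shell $j$ and the other two are cut off at $\kappa_j$ or $\kappa_{j-1}$. We anticommute the shell factor to the right and apply Eq.~\eqref{eq:pauli} twice.

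By Eqs.~\eqref{eq:density} and \eqref{eq:derivative}, a cut-off field contributes at most $\kappa_j$, and a cut-off difference of fields at most $4\kappa_j\min\{1,\kappa_jR\}^2$. The shell factor has squared seminorm at most $N_j$ if it is a field. If it is a difference, the bound is $4N_j\min\{1,\kappa_jR\}^2$, because orbitals in the shell satisfy $\|f(\cdot+s)-f\|\le|s|\,\|f'\|\le|s|\kappa_j\|f\|$. Each product contains exactly one difference, so
\[
\|\hat\Theta^j-\hat\Theta^{j-1}\|^2\le C\min\{1,\kappa_jR\}^2\kappa_j^2N_j\le C(\kappa_jR)^{1/2}\,t_j .
\]
Summing over shells and spins,
\[
\int\dd x\,\rho_3(x,x+r,x+r+s)\le C(r+s)^{1/2}\Big(\sum_{j\le J}\kappa_j^{1/4}\sqrt{t_j}\Big)^2 .
\]
Now $u(r,s)(r+s)^{1/2}\le a\,(r+a)^{-5/4}(s+a)^{-5/4}$, and the right-hand side has integral $16\sqrt a$ over $r,s>0$. Using $a\le50/\kappa_J$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:u3}
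\omega_J(\hat U_3)\le C\sum_{j=0}^J2^{(j-J)/4}\,t_j .
\end{equation}

\emph{Step 4: averaging over the cut-off.} Since $t_0=N^2$, Eqs.~\eqref{eq:strongcut}--\eqref{eq:u3} combine to give
\[
\Delta+\tfrac12\sum_{j>J}t_j\le C\sum_{j=0}^J2^{(j-J)/4}\,t_j\qquad(0\le J\le J_*).
\]
Multiply by $2^{\beta J}$, where $0<\beta\le1/8$, and sum over $J$. Only the $t_j$ with $j\le J_*$ appear on the right, with coefficients at most $C_12^{\beta j}$, where $C_1$ is absolute and independent of $\beta$. Their coefficients on the left are $(2^{\beta j}-1)/[2(2^\beta-1)]$. Choose $\beta$ so small that $1/[2(2^\beta-1)]\ge C_1$. Then
\[
2^{\beta J_*}\Delta\le C_1\sum_jt_j\le2C_1N^2,
\]
which is the required bound. The statement about the relative error follows from Eq.~\eqref{eq:tonks} and $N^2/4\le\E\le N^2/2$.
\end{proof}

\subsection{Densities and Pair Correlations}

Because Theorem~\ref{thm:main}(a) holds for every potential and in every basis, it also constrains the optimised RDM. Let $\omega$ be a minimiser in Eq.~\eqref{eq:sdp}, under the assumptions of part (b). To probe the density, take $\hat O=\sum_if(x_i)$ with $f$ continuous and $|f|\le k^2$. To probe the pair correlation at contact, take $\hat O=k\hat W$. Let $\E[\lambda]$ be the exact ground-state energy of $\hat H_g+\lambda\hat O$. Then, for $0<\lambda\le1$,
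\begin{equation}
\frac{\E[\lambda]-\E[0]-C\delta}{\lambda}\le\omega(\hat O)\le\frac{\E[0]-\E[-\lambda]+C\delta}{\lambda}.
\end{equation}
To see this, apply part (a) to $\hat H_g\pm\lambda\hat O$, adding $k^2$ to the potential to keep it non-negative. This changes $k$ by at most a constant factor. Then subtract the inequality $\omega(\hat H_g)\le\E[0]+C\delta$.

The exact expectation value obeys the same inequalities with $\delta=0$. The error in these observables is therefore controlled by $\delta$ and by the static response of the true system.

\subsection{A Note on Computational Cost}

Consider the harmonic trap with $g\ge0$. By Eq.~\eqref{eq:harmonic}, a relative error $\epsilon$ is guaranteed with $p=O(\epsilon^{-2})$ and $K=O(N\epsilon^{-2})$. The SDP then has size polynomial in $N$, whereas the FCI dimension is exponential in $N$.

Most of these conditions can be omitted. For $N>4n^2$, the proof of Theorem~\ref{thm:main}(a) uses positivity beyond second order only to ensure that each $\omega_{A_I}$ is a true state. It is therefore enough to impose $2$-positivity and to require that the 1- and 2-RDMs of each $\omega_{A_I}$, for each offset, come from a number-conserving density matrix on the retained orbitals of that box. These are necessary conditions of the subsystem or active-space type introduced in Refs.~\cite{VerstichelSubsystem,Shenvi}.

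Only boxes that meet the region $|x|<nk$ retain any orbitals, and there are at most $2k^2+2=4N$ of them per offset. The \textsf{DQG} program is thus enlarged by at most $2nN$ semidefinite blocks, each of dimension at most $2^{n^2}$. Its relative error is at most $C(1/n+\sqrt{N/K})$. Choosing $n\approx\sqrt{\log_2N}$ and $K\approx N\log N$ gives SDPs of polynomial size whose relative error vanishes as $N\to\infty$, uniformly in $g\ge0$.

\section{Concluding Remarks}\label{sec:end}

The calculations of Ref.~\cite{Knight} suggested that $N$-representability conditions of fixed order can describe large one-dimensional Fermi gases. We have proved this in the following sense: the order needed for a given error per fermion, in units of $k^2$, is independent of the fermion number, the interaction strength and the trap. The error is measured against the continuum energy, and a renormalised coupling fixes its sign. At strong repulsion in the harmonic trap, third order is asymptotically exact.

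These results describe how the error scales, and they do not provide useful error bars for calculations with $K=40$. The constants are large. The box argument begins only at $p\approx10^4$, the constant $24$ in $g_K$ is conservative, and the exponent $\beta$ is small. We do not claim that $\beta$ or the rate $p^{-1/2}$ is optimal. Theorem~\ref{thm:strong} uses ${}^{(3)}D$ and ${}^{(3)}E$ separately, so it does not decide whether \textsf{T1} and \textsf{T2} alone become exact. We have also not estimated the eigenvalues of the 2-RDM. Finally, the convergence of the sum in Eq.~\eqref{eq:tail} is special to one dimension, and higher dimensions will require a different treatment of short distances.

\appendix

\section{Bounds on the Orbitals}\label{app:orbitals}

If $f$ is a combination of eigenfunctions with energies at most $\kappa^2/2$, then $\|f'\|\le\kappa\|f\|$, because $V\ge0$. Hence $|f(x)|^2\le\|f\|\,\|f'\|\le\kappa\|f\|^2$. The choice $f=\sum_m\varphi_m(x)\varphi_m$ gives Eq.~\eqref{eq:density}. The Dirichlet case follows on extending $f$ by zero.

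For Eq.~\eqref{eq:derivative}, let $u_\pm$ be the positive solutions of $u''=(2V+\kappa^2)u$ that decay at $\pm\infty$, so that $u_+'<0<u_-'$. The function $u_+'^2-\kappa^2u_+^2$ has derivative $4Vu_+u_+'\le0$ and vanishes at $+\infty$. Thus $u_+'\le-\kappa u_+$, and similarly $u_-'\ge\kappa u_-$. For $x<y$, the kernel of $(h+\kappa^2/2)^{-1}$ is
\[
\mathcal G(x,y)=\frac{2u_-(x)u_+(y)}{u_-'u_+-u_-u_+'}.
\]
The constant denominator is at least $u_-'(x)u_+(x)$, so $|\partial_x\mathcal G|\le2u_+(y)/u_+(x)\le2e^{-\kappa|x-y|}$. The case $x>y$ is symmetric. By Parseval's identity,
\[
\sum_m\frac{\varphi_m'(x)^2}{(\varepsilon_m+\kappa^2/2)^2}=\int\dd y\,|\partial_x\mathcal G(x,y)|^2\le\frac4\kappa .
\]
Equation~\eqref{eq:derivative} follows because $\min\{1,\kappa^2/(2\varepsilon)\}\le\kappa^2/(\varepsilon+\kappa^2/2)$.

\section{The Exact Energy at Strong Repulsion}\label{app:tonks}

We prove Eq.~\eqref{eq:tonks} using the Bose--Fermi map \cite{Girardeau}, which at finite $g$ produces a discontinuous wavefunction \cite{Cheon}. For the homogeneous dilute gas, the sharp first-order correction is derived in Ref.~\cite{Agerskov}. We need a cruder bound that holds in every trap.

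Let $\Psi$ be a normalised $N$-fermion state in a finite basis of eigenfunctions, with $N\ge2$. Let $\Phi(x_1,\dots,x_N)$ be its norm over the spin indices. Then $\Phi$ is symmetric and $|\nabla\Phi|\le|\nabla\Psi|$. The function $F=\Phi\prod_{i<j}\operatorname{sgn}(x_j-x_i)$ is a normalised state of spinless fermions. Its occupations $\lambda_m$ of the orbitals $\varphi_m$ lie in $[0,1]$ and sum to $N$.

Put $\mu_m=\min\{1,\varepsilon_N/\varepsilon_m\}$ for $m\le L$ and $\mu_m=0$ otherwise. Let $G$ be the result of applying $\sum_m\mu_m\ket{\varphi_m}\bra{\varphi_m}$ to the first coordinate of $F$. Let $q$ be the quadratic form of $h$ in that coordinate, with derivatives taken away from the planes $x_1=x_j$. Since $q(F-G,F-G)\ge0$,
\[
\braket{\hat H_0}\ge Nq(F,F)\ge2Nq(G,F)-\sum_m\mu_m^2\varepsilon_m\lambda_m .
\]
The jump of $F$ across each plane has magnitude $2\Phi$. Integration by parts and symmetry therefore give
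\[
Nq(G,F)\ge\sum_m\mu_m\varepsilon_m\lambda_m-N(N-1)\int_{x_1=x_2}\Phi\,|\partial_1G|,
\]
where the integral is over $x_2,\dots,x_N$.

We have $N(N-1)\int_{x_1=x_2}\Phi^2=2\braket{\hat W}$. At fixed $x_1=x_2=x$, the value of $\partial_1G$ is the overlap of $F(\cdot,x,x_3,\dots,x_N)$ with the orbital $\sum_m\mu_m\varphi_m'(x)\varphi_m$. This orbital has squared norm at most $4k^3$ by Eq.~\eqref{eq:derivative}. The Pauli principle for the $N-1$ coordinates other than $x_2$ then gives $(N-1)\int_{x_1=x_2}|\partial_1G|^2\le4k^3$. Using the Cauchy--Schwarz inequality and $2\mu_m-\mu_m^2\ge\mu_m$, and letting $L\to\infty$, we obtain
\[
\braket{\hat H_g}\ge\sum_m\min\{\varepsilon_m,\varepsilon_N\}\lambda_m+g\braket{\hat W}-2\sqrt{8Nk^3\braket{\hat W}} .
\]
The sum equals $N\varepsilon_N-\sum_{m\le N}(\varepsilon_N-\varepsilon_m)\lambda_m$, which is at least $\E_\infty(N)$. The remaining two terms together are at least $-8Nk^3/g$. Taking the infimum over $\Psi$ proves Eq.~\eqref{eq:tonks}; the case $N=1$ is trivial.

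\section{Adding One Fermion}\label{app:add}

We prove Lemma~\ref{lem:add}. Divide the line into cells of length $b=1/\sqrt{8\varepsilon_N}$. With Neumann conditions, the second eigenvalue of $h$ in a cell is at least $\pi^2/(2b^2)>\varepsilon_N$. By Neumann bracketing, at least $N$ different cells therefore have a normalised eigenfunction $u$ of energy at most $\varepsilon_N$. Such a function varies by at most $\sqrt b\,\|u'\|\le1/(2\sqrt b)$, so $|u|\ge1/(2\sqrt b)$ throughout its cell. The integral of $V$ over that cell is thus at most $4b\varepsilon_N$. Let $\Omega$ be the union of $N$ such open cells.

For $X=(x_1,\dots,x_j)$, let $f(y;X)$ be the distance from $y$ to the set $(\mathbb R\setminus\Omega)\cup\{x_1,\dots,x_j\}$. The points $x_i$ cut $\Omega$ into at most $2N$ intervals of total length $Nb$. An interval of length $l$ contributes $l^3/12$ to $\int\dd y\,f^2$, so by convexity $\int\dd y\,f^2\ge Nb^3/48$. Also, $f\le b/2$ and $|\nabla_{y,X}f|^2\le2$ almost everywhere.

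Let $\xi(y;X)$ be $f$ normalised in $y$. Differentiating the normalisation only subtracts the component of $\partial_{x_i}f$ along $f$. Hence, for almost every $X$,
\[
\int\dd y\,\Big(\tfrac12|\nabla_{y,X}\xi|^2+V\xi^2\Big)\le\frac{Nb+(b^2/4)\,4Nb\,\varepsilon_N}{Nb^3/48}=432\,\varepsilon_N .
\]
Given a normalised $j$-fermion state $\Psi$, consider $\Psi(X)\xi(y;X)$, with the new fermion spin-up. This function is normalised and vanishes at $y=x_i$, so the new fermion has no interaction energy. The kinetic cross terms vanish because $\int\dd y\,\xi\,\partial_{x_i}\xi=0$. Its energy therefore exceeds that of $\Psi$ by at most $432\,\varepsilon_N$.

It remains to antisymmetrise. Split the function into $j+1$ pieces according to the number of $x_i$ to the left of $y$. The pieces vanish on their common boundaries, so their norms and energies add, and one of them has a Rayleigh quotient no larger than that of the whole. This piece is antisymmetric in the original fermions. Antisymmetrising it over all $j+1$ fermions gives terms with disjoint supports, because the new fermion has a fixed rank in the spatial ordering. The Rayleigh quotient is therefore unchanged, and the lemma follows.

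\end{document}
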